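\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Exner--Mantile theorem\\
on the position of a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exner and Mantile proved that the principal eigenvalue of a point interaction
in a bounded Dirichlet domain has a strictly positive derivative as the centre
crosses a hyperplane of interior reflection towards the smaller side. We give
a short proof. Two applications of the mean value property replace the point,
exactly, by a radial bump. The derivative then becomes the integral of a
positive function over a half-ball. One argument covers both dimensions and
all energies, without Hopf's boundary lemma or Bessel asymptotics. It also
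shows that the eigenvalue is larger at each point of the smaller side than at
its mirror image.
\end{abstract}

\section{The result}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be bounded, open and connected.
Let $\Phi$ be the fundamental solution of $-\Delta$, that is,
$-\frac1{2\pi}\ln|y|$ or $\frac1{4\pi|y|}$. Fix $a\in\mathbb R$. The point
interaction $H_x$ with centre $x\in\Omega$ acts as $-\Delta$ away from $x$,
with Dirichlet conditions on $\partial\Omega$ and the condition
\begin{equation}\label{contact}
 u(y)=q\,\bigl(\Phi(y-x)+a\bigr)+o(1)\quad\text{as }y\to x,
 \qquad\text{for some constant }q.
\end{equation}
The precise definition is recalled in Section~\ref{sec:spec}. Let $\xi(x)$ be
the lowest eigenvalue of $H_x$.

Let $\sigma$ be the reflection in a hyperplane $P$ that meets $\Omega$. One
calls $P$ a \emph{hyperplane of interior reflection}, with \emph{smaller side}
$S$, if $S$ is a connected component of $\Omega\setminus P$ and
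\begin{equation}\label{IR}
 \sigma S\subsetneq\Omega\setminus\overline S .
\end{equation}
Let $n$ be the unit normal to $P$ that points towards $S$.

Exner and Mantile \cite{EM} take $\Omega$ regular with piecewise $C^1$
boundary. We need only the following weaker condition, which rules out
removable boundary points such as punctures:
\begin{equation}\label{H}
 N\setminus\Omega\text{ has positive capacity for every ball $N$ centred on }
 \partial\Omega. \tag{H}
\end{equation}
The capacity of a set is the infimum of $\|\varphi\|^2_{H^1(\mathbb R^d)}$ over
all $\varphi$ with $\varphi\ge1$ a.e.\ in a neighbourhood of the set. It is
positive if the set contains a ball or a piece of a $C^1$ hypersurface.

\begin{theorem}
Assume \eqref{H}, and let $P$ be a hyperplane of interior reflection with
smaller side $S$. For every $a\in\mathbb R$ we have $\xi\in C^1(\Omega)$, and
\begin{enumerate}
\item[\rm(a)] $n\cdot\nabla\xi(x)>0$ for every
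 $x\in\Omega\cap\partial S\cap P$;
\item[\rm(b)] $\xi(x)>\xi(\sigma x)$ for every $x\in S$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Part (a) is the main theorem of Exner and Mantile \cite[Theorem~4.3]{EM}. It
followed the work of Harrell, Kr\"oger and Kurata \cite{HKK} on obstacles and
wells of positive size. Later papers such as \cite{LM,NR} refer to the result,
and I know of no proof other than the original one. That proof rests on four
lemmas about the Green function and its regular part, and on a pole expansion
from \cite{BFM}. It works with the explicit free kernels and the variable
$\sqrt{|\xi|}$, so it splits according to the dimension and the sign of $\xi$,
and its last change of variable is singular at $\xi=0$. The sign of the
derivative comes from Hopf's lemma, applied to the regular part at the pole.

\paragraph{What is new.}
The main step here is Lemma~\ref{smear}. At fixed energy, the regular part of
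the Green function on the diagonal equals, up to constants, the ordinary
quadratic form of the resolvent evaluated on a translated bump. This gives at
once the differentiability of $\xi$ and an integral formula \eqref{grad} for
its gradient. The sign in (a) is read off from that formula by comparing a
nonsingular function with its mirror image. The case distinctions, the free
resolvent kernels and their asymptotics, the analysis of the regular part as a
function of two points, and Hopf's lemma all disappear. Nothing from \cite{EM}
is used in the proof. Part (b) and the weaker hypothesis \eqref{H} are
by-products that are not in \cite{EM}.

The ingredients are classical. Lemma~\ref{spec} is known
\cite{EM,LM}, and its identity \eqref{weyl} is the usual one for Weyl functions
(see \cite[Section~3]{NR}); we include a proof. Replacing a point charge by a
radial cloud goes back to Newton's theorem and Onsager \cite{On}. For $d=2$ and
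zero energy, Lemma~\ref{smear} is akin to the variance formula for circle
averages of the Gaussian free field \cite{DS}. Lemma~\ref{reflect} is the
Alexandrov--Serrin reflection comparison, which is also used in \cite{HKK,EM}.

\paragraph{Textbook tools.}
Besides elementary properties of $H^1$ and the positivity of the first
Dirichlet eigenfunction, we use three facts.
\begin{itemize}
\item \emph{Interior regularity} \cite[Chapters 7--9]{GT}. If $u$ and
$\Delta u$ are in $L^2(\Omega)$, then $u\in H^2_{\rm loc}\subset
C^{0,1/2}_{\rm loc}$, with local norms at most $C(\|u\|+\|\Delta u\|)$.
Solutions of $(\Delta+\lambda)u=0$ are smooth.
\item \emph{The strong maximum principle} \cite[Theorem 8.19]{GT}. On a
connected open set, a continuous $H^1$ function $w\ge0$ with
$-\Delta w+cw\ge0$, for a constant $c\ge0$, is everywhere positive or
identically zero.
\item \emph{The mean value property} \cite[Chapter IV, \S3]{CH}. If
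$(\Delta+\lambda)u=0$ in the ball $B_r(0)$ and $|y|<r$, then the mean of $u$
over the sphere of radius $|y|$ about $0$ is $u(0)j_\lambda(y)$. Here
$j_\lambda(y)$ is the mean of $\cos(\sqrt\lambda\,\omega\cdot y)$ over unit
vectors $\omega$. (Both sides are smooth radial solutions with the same value
at $0$.)
\end{itemize}
Functions are real, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2$.

\section{The spectral equation}\label{sec:spec}

Let $A$ be the Dirichlet Laplacian, with form domain $H^1_0(\Omega)$,
eigenvalues $0<\lambda_0<\lambda_1\le\dots$ and orthonormal eigenfunctions
$\psi_k$, where $\psi_0>0$. For $\lambda<\lambda_0$ put
$T_\lambda=(A-\lambda)^{-1}$. By interior regularity, the formula
\[
 \ip{g_{\lambda,x}}{f}=(T_\lambda f)(x),\qquad f\in L^2(\Omega),
\]
defines the Green function $g_{\lambda,x}\in L^2(\Omega)$, and
$x\mapsto g_{\lambda,x}$ is continuous into $L^2$. We have
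$(-\Delta-\lambda)g_{\lambda,x}=\delta_x$. Thus
$g_{\lambda,x}-\Phi(\cdot-x)$ has its Laplacian in $L^2$, and so is continuous.
Let $R(x,\lambda)$ be its value at $x$.

By definition, the domain of $H_x$ consists of the functions
$u=\phi+qg_{0,x}$, with $\phi\in D(A)$, that satisfy \eqref{contact}, and
$H_xu=A\phi$; see \cite[Section~3]{LM}.\footnote{The parameter $\alpha$ in the
spectral equations of \cite[Section~3]{EM} corresponds to $a=\alpha$ if $d=3$,
and to $a=(\ln2-\gamma-\alpha)/2\pi$ if $d=2$, where $\gamma$ is Euler's
constant. Those equations then read $R(x,\xi)=a$.}

\begin{lemma}\label{spec}
The derivative $\partial_\lambda R=\|g_{\lambda,x}\|^2$ is positive and
continuous on $\Omega\times(-\infty,\lambda_0)$. The eigenvalue $\xi(x)$ is the
unique solution $\lambda<\lambda_0$ of $R(x,\lambda)=a$.
\end{lemma}

\begin{proof}
The resolvent identity, and its value at $x$, give
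\begin{equation}\label{weyl}
 g_{\lambda,x}-g_{\mu,x}=(\lambda-\mu)T_\lambda g_{\mu,x},\qquad
 R(x,\lambda)-R(x,\mu)=(\lambda-\mu)\ip{g_{\lambda,x}}{g_{\mu,x}}.
\end{equation}
So $g_{\lambda,x}=(1+\lambda T_\lambda)g_{0,x}$ is jointly continuous into
$L^2$, and the first assertion follows. Since
$\ip{g_{\lambda,x}}{\psi_k}=\psi_k(x)/(\lambda_k-\lambda)$, we also get
\[
 R(x,\lambda)-R(x,0)
 =\sum_k\psi_k(x)^2\Bigl(\frac1{\lambda_k-\lambda}-\frac1{\lambda_k}\Bigr).
\]
As $\lambda\uparrow\lambda_0$, this tends to $+\infty$. As
$\lambda\to-\infty$, it decreases to $-\sum_k\lambda_k\ip{g_{0,x}}{\psi_k}^2$.
This limit is $-\infty$, because $g_{0,x}$ has the singularity of $\Phi$ and so
is not in $H^1_0(\Omega)$. Hence $R(x,\lambda)=a$ has exactly one solution
$\lambda<\lambda_0$.

Finally, for $\lambda<\lambda_0$ and $u=\phi+qg_{0,x}$, the eigenvalue equation
$A\phi=\lambda u$ means $\phi=q\lambda T_\lambda g_{0,x}$, that is,
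$u=qg_{\lambda,x}$. For $q\neq0$, this function satisfies \eqref{contact} if
and only if $R(x,\lambda)=a$.
\end{proof}

\section{Replacing the point by a bump}

Take $0<r\le\lambda_0^{-1/2}$, let
$\Omega_r=\{x:\overline{B_r(x)}\subset\Omega\}$, and put
\[
 \rho_x(y)=\bigl(r^2-|y-x|^2\bigr)^+,\qquad m(\lambda)=\int\rho_0\,j_\lambda .
\]
The function $m$ is continuous. It is positive for $\lambda<\lambda_0$, because
the cosine is positive on $[-1,1]$ and on the imaginary axis. By the mean value
property,
\begin{equation}\label{mv}
 m(\lambda)\,u(0)=\int\rho_0\,u\qquad
 \text{whenever }(\Delta+\lambda)u=0\text{ near }\overline{B_r(0)}.
\end{equation}

\begin{lemma}\label{smear}
For each $\lambda<\lambda_0$, the difference
$m(\lambda)^2R(x,\lambda)-\ip{\rho_x}{T_\lambda\rho_x}$ does not depend on
$x\in\Omega_r$.
\end{lemma}

\begin{proof}
Write $v_x=T_\lambda\rho_x$. For $x,x'\in\Omega_r$, consider
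\[
 U(y)=g_{\lambda,x}(x+y)-g_{\lambda,x'}(x'+y),\qquad
 V(y)=v_x(x+y)-v_{x'}(x'+y).
\]
In each difference the sources cancel, so \eqref{mv} applies to both $U$ and
$V$. The definitions of $R$ and $g$ give $U(0)=R(x,\lambda)-R(x',\lambda)$ and
$\int\rho_0U=V(0)$. Therefore
\[
 m(\lambda)^2\,U(0)=m(\lambda)\,V(0)=\int\rho_0V
 =\ip{\rho_x}{v_x}-\ip{\rho_{x'}}{v_{x'}}.\qedhere
\]
\end{proof}

Since $\rho_0\in H^1(\mathbb R^d)$, the map $x\mapsto\rho_x$ is $C^1$ into
$L^2$, with gradient $2(y-x)\mathbf 1_{B_r(x)}(y)$. As $T_\lambda$ is bounded
and symmetric, Lemma~\ref{smear} gives
\[
 \nabla_xR(x,\lambda)=2\,m(\lambda)^{-2}\ip{\nabla_x\rho_x}{T_\lambda\rho_x},
\]
which is continuous in $(x,\lambda)$. By Lemma~\ref{spec}, $R$ is therefore
$C^1$, and the implicit function theorem applies to $R(x,\xi(x))=a$. As $r$ can
be arbitrarily small, $\xi\in C^1(\Omega)$. For $x\in\Omega_r$ we obtain
\begin{equation}\label{grad}
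 \nabla\xi(x)=-\kappa\int_{B_r(x)}(y-x)\,v(y)\,dy,
\end{equation}
where $\lambda=\xi(x)$, $v=T_\lambda\rho_x$ and
$\kappa=4\,m(\lambda)^{-2}\|g_{\lambda,x}\|^{-2}>0$.

\section{Reflection}

Since $S$ is a component of $\Omega\setminus P$, we have
$\partial S\subset P\cup\partial\Omega$. Put
$\Gamma=\Omega\cap\partial S\subset P$. If $B\subset\Omega$ is a ball centred
at $x\in\Gamma$, then the half-ball $B^+=\{y\in B:n\cdot(y-x)>0\}$ lies in $S$,
because it is a connected subset of $\Omega\setminus P$ that meets $S$.

We also need the following consequence of \eqref{IR}:
\begin{equation}\label{z}
 \text{there is }z\in\partial S\cap\partial\Omega\text{ with }\sigma z\in\Omega .
\end{equation}
Indeed, $D=S\cup\Gamma\cup\sigma S$ is symmetric, is open by the preceding
remark, and is a proper subset of $\Omega$ by \eqref{IR}. As $\Omega$ is
connected, it contains a point $p\in\partial D$. Neither $p$ nor $z=\sigma p$
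lies in $D$, and one of them lies in $\overline S$. Since
$\Omega\cap\overline S\subset D$, that one is $z$, and $z\notin\Omega$.

\begin{lemma}\label{reflect}
Let $\lambda<\lambda_0$, and let $0\le f\in L^2(\Omega)$ be nonzero, with
$f\circ\sigma=f$ on $S$. Then $v=T_\lambda f$ satisfies $v\circ\sigma>v$ on
$S$.
\end{lemma}

\begin{proof}
Suppose $O\subset\Omega$ is open and connected, $w\in H^1(O)$ is continuous,
$(-\Delta-\lambda)w\ge0$, and $w^-=\max(-w,0)\in H^1_0(O)$. Testing with $w^-$
gives
\[
 \lambda_0\|w^-\|^2\le\|\nabla w^-\|^2\le\lambda\|w^-\|^2,
\]
so $w\ge0$. The strong maximum principle, with $c=|\lambda|$, then gives $w>0$
or $w\equiv0$. In particular $v>0$ in $\Omega$.

Now take $O=S$ and $w=v\circ\sigma-v$, so that $(\Delta+\lambda)w=0$. Choose
$0\le v_k\in C_c^\infty(\Omega)$ with $v_k\to v$ in $H^1$. The Lipschitz
functions $(v_k\circ\sigma-v_k)^-$ vanish on
$P\cup\partial\Omega\supset\partial S$, so their limit $w^-$ is in $H^1_0(S)$.
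Hence $w>0$ or $w\equiv0$.

Suppose $w\equiv0$. With $z$ as in \eqref{z}, we have $v(\sigma z)>0$. So
$v=v\circ\sigma\ge\varepsilon>0$ on $N\cap S$ for a small ball $N$ centred at
$z$ and disjoint from $P$. This contradicts the Dirichlet condition at $z$,
and the contradiction is immediate when $v$ vanishes continuously on
$\partial\Omega$.

Under \eqref{H} alone, the contradiction is obtained as follows. The functions
$v_k\mathbf 1_S$ are smooth on $N$, because
$N\cap\partial S\subset\partial\Omega$. So $v\mathbf 1_S$, and with it
$\min(v\mathbf 1_S,\varepsilon)=\varepsilon\mathbf 1_S$, belongs to $H^1(N)$.
An indicator function in $H^1(N)$ has zero gradient, so $\mathbf 1_S=1$ and
$v\ge\varepsilon$ a.e.\ in $N$. Then $(v-v_k)/\varepsilon\ge1$ a.e.\ on the
neighbourhood $N\setminus\operatorname{supp}v_k$ of $N\setminus\Omega$. These
functions, extended by zero, tend to $0$ in $H^1(\mathbb R^d)$, contrary to
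\eqref{H}.
\end{proof}

\section{Proof of the theorem}

We have already shown that $\xi\in C^1(\Omega)$. In both parts, put
$\lambda=\xi(x)$.

\medskip\noindent
(a) Take $r$ so small that $x\in\Omega_r$, and let $B=B_r(x)$. Since $x\in P$,
the bump $\rho_x$ is symmetric, so Lemma~\ref{reflect} applies to
$v=T_\lambda\rho_x$. Folding the integral in \eqref{grad} onto $B^+\subset S$
gives
\[
 n\cdot\nabla\xi(x)
 =\kappa\int_{B^+}n\cdot(y-x)\,\bigl(v(\sigma y)-v(y)\bigr)\,dy>0 .
\]

\noindent
(b) Take $r$ so small that $\overline{B_r(x)}\subset S$, and let
$v=T_\lambda(\rho_x+\rho_{\sigma x})$. Lemma~\ref{smear}, the symmetry of
$T_\lambda$ and Lemma~\ref{reflect} give
\[
 m(\lambda)^2\bigl(R(\sigma x,\lambda)-R(x,\lambda)\bigr)
 =\ip{\rho_{\sigma x}-\rho_x}{v}
 =\int_S\rho_x\,(v\circ\sigma-v)>0 .
\]
Thus $R(\sigma x,\lambda)>a$, and Lemma~\ref{spec} gives
$\xi(\sigma x)<\lambda=\xi(x)$. \qed

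\paragraph{Remarks.}
(1) By (a) and (b), no global minimiser of $\xi$ in $\Omega$ lies in the
closure of any smaller side. The corresponding statements in
\cite[Corollaries 5.1 and 5.2]{EM} assume either that $\Omega$ is convex, or
that $P$ remains a hyperplane of interior reflection while it slides to the
boundary. Neither assumption is needed.

(2) Some condition such as \eqref{H} is necessary. Let $\Omega$ be a disc with
one point removed from its upper half, and let $P$ be the horizontal line
through the centre. The punctured half satisfies \eqref{IR}. But the puncture
does not change $H_x$, so $n\cdot\nabla\xi=0$ on $\Omega\cap P$ by symmetry.

\end{document}
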